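# Nuclear Magnetic Relaxation in Haldane Gap Antiferromagnets Beyond Spin Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low temperature NMR rate of an axially symmetric Haldane gap chain is calculated at frequencies below the range of the Damle–Sachdev theory. We work with the dilute magnon gas, keep the full two-body S-matrix, and do not assume integrability. We prove that, out to more than $\Delta/T$ collision times, the spin autocorrelation is determined by an infinite temperature spin chain built from the magnon scattering lengths. The diffusive law survives on this time scale if and only if that chain has no spin Drude weight. With easy-plane anisotropy and a field of order $T$, it generically fails. The crossover function that replaces $1/T_1\propto\omega_N^{-1/2}$ is given.

## I. Introduction

Integer-spin antiferromagnetic chains have a gap $\Delta$ to their magnon excitations [1]. At $T\ll\Delta$, nuclear spins relax through thermally excited magnons. We consider

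$$H=\sum_i\{J\,\vec S_i\cdot\vec S_{i+1}+D(S_i^z)^2-hS_i^z\}\tag{1.1}$$

in the Haldane phase, with $D\ge0$ and $h/T$ fixed. The lowest magnons form a triplet if $D=0$ and an $S^z=\pm1$ doublet if $D>0$. The intrabranch rate is

$$1/T_1\propto|A^{xz}|^2R,\qquad R=2\,{\rm Re}\int_0^\infty dt\,e^{-zt}C(t),\qquad z=\Gamma-i\omega_N .\tag{1.2}$$

Here $A^{xz}$ is a hyperfine coupling, $C(t)$ is the symmetrized, connected autocorrelation of $S^z_0$, $\omega_N$ is the nuclear frequency and $\Gamma$ is a frequency resolution.

Sagi and Affleck [2] obtained $R\propto e^{-\Delta/T}[\ln(4T/\omega_N)-\gamma]$ from one-magnon matrix elements (see also [3]). This requires $\omega_N\tau\gg1$, where $\tau\sim T^{-1}e^{\Delta/T}$ is the collision time. Damle and Sachdev (DS) included collisions through the zero-momentum S-matrix, which is purely reflecting [4,5]. They found spin diffusion, with $R\propto e^{-3\Delta/2T}\omega_N^{-1/2}$. They claimed validity up to $\tau$ times an unspecified power of $\Delta/T$, and expected only small corrections thereafter in a generic chain.

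Non-diffusive behaviour has since been found in the integrable $\sigma$-model [6,7] and sine-Gordon model [8], but the chain (1.1) is not integrable. For non-integrable doublets, Kormos, Vörös and Zaránd [9] replaced the transmission amplitudes by probabilities. They estimated that transmissions matter after a time $\tau\Delta/T$, and found that the density correlator remains diffusive.

We keep the amplitudes. Our main result, Eq. (3.2), gives $C(t)$ for an arbitrary S-matrix, with an error bound, up to times parametrically longer than $\tau\Delta/T$. It contains the Sagi–Affleck and DS regimes and adds a third one below the frequency

$$\omega_*\sim (T^2/\Delta)\,e^{-\Delta/T}.$$

For a doublet in a field, the DS form of $C(t)$ is wrong at leading order in this regime.

Our physical input is the dilute gas description used in [4,5,10], which we do not derive rigorously from (1.1). Within that description the results of Secs. III and IV are proved, except for Eqs. (4.6) and (4.7). These also use published generalized hydrodynamics.

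Section II describes the gas and the mechanism. Section III gives the general result and the criterion for diffusion, and Sec. IV evaluates the crossover. Appendices A and B contain the proof of (3.2). Appendix C estimates the parameters.

## II. Overview

Let the magnons have mass $m$, and let $\sigma$ be the $S^z$ of one magnon. It has weight $e^{h\sigma/T}/Z$, mean $\bar\sigma$ and variance $\chi$. The density, thermal velocity, collision time and DS diffusion constant are

$$\rho=Z\sqrt{\frac{mT}{2\pi}}\,e^{-\Delta/T},\quad v_T=\sqrt{\frac Tm},\quad \tau=\frac1{\rho v_T},\quad D_s=\frac{v_T^2\tau}{\sqrt{2\pi}}=\frac{e^{\Delta/T}}{mZ}.\tag{2.1}$$

The magnon world lines are straight, with Poisson distributed positions and Maxwell distributed velocities. We number the magnons from left to right at every time, so that a collision exchanges the velocities of magnons $j$ and $j+1$. It also applies the S-matrix to their spins. The spins start in the product state with the above weights, denoted $\langle\cdots\rangle$. The magnetization density is $\sum_j\sigma_j\delta(x-x_j)$. This is the hybrid semiclassical model of Ref. [10].

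The model is appropriate at the times we need. By time $t$, a wave packet has spread over a fraction $(\rho\lambda t/\tau)^{1/2}$ of the magnon spacing, where $\lambda=(mT)^{-1/2}$. This is exponentially small in $\Delta/T$ whenever $t/\tau$ is a power of $\Delta/T$. So are the effects of triple collisions, scattering displacements, higher branches and the staggered part of the spin.

Symmetry diagonalizes the S-matrix in a basis independent of the momenta $k,k'$. Barring a threshold resonance, each eigenvalue is smooth and equals $-1$ at zero momentum [4]. Its phase relative to $-1$ is odd in $k-k'$ and, by reflection symmetry, even in $k+k'$. There is therefore no quadratic term. With the incoming velocities $v>v'$ measured in units of $v_T$,

$$S(v,v')=-\exp\left[-i\epsilon(v-v')\,a-i\epsilon^3r(v,v')\right],\qquad \epsilon=\ell\sqrt{mT}.\tag{2.2}$$

Here $\ell a$ is the matrix of scattering lengths, with $\ell$ a fixed length and $a$ symmetric under exchange of the two spins. Thus $\epsilon\sim\sqrt{T/\Delta}$. The remainder $r$ is Hermitian and conserves $S^z$. We assume only that $r$ and each of its derivatives is bounded by a constant times $(1+|v|+|v'|)^3$, uniformly in $\epsilon$. The Yang–Baxter equation is not imposed.

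Setting $\epsilon=0$ gives Jepsen's gas [11] and the DS result,

$$C_{DS}(t)=\rho^2\left\{\frac{\bar\sigma^2}{\pi w}+\chi e^{-w}\left[\frac{I_0(w)}{\pi w}+\frac{I_0(w)+I_1(w)}2\right]\right\},\qquad w=\sqrt{\frac2\pi}\,\frac t\tau .\tag{2.3}$$

The $1/t$ singularity is cut off at $t\sim1/T$ by free quantum motion and produces the Sagi–Affleck logarithm. For $|z|\tau\ll1$,

$$R_{DS}=R_0\left[\bar\sigma^2\ln\frac T{|z|}+\chi\ln T\tau+O(1)\right]+{\rm Re}\frac{\rho\chi}{\sqrt{D_sz}},\qquad R_0=\frac{mZ}\pi e^{-\Delta/T}.\tag{2.4}$$

Now let $\epsilon>0$. A transmission has probability of order $\epsilon^2$, but successive collisions of the same pair rotate its spins in the same sense, so the amplitudes add. The total angle is $\ell$ times the momentum transferred across the bond, and the mean rate of momentum transfer is the pressure $\rho T$. This suggests that the spins evolve with the Hamiltonian

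$$\rho T\ell\,K=\frac\epsilon\tau K,\qquad K=\sum_ja_j,\tag{2.5}$$

where $a_j$ acts on magnons $j$ and $j+1$. If $K$ carries spin ballistically, it does so with a velocity of order $\ell T$. This overtakes DS diffusion at $t\sim1/\omega_*$, where

$$\omega_*=\frac{(\ell T)^2}{4D_s}=\frac{\sqrt{2\pi}}4\,\frac{\epsilon^2}\tau .\tag{2.6}$$

Effective chains like (2.5) are well known for strongly repulsive gases, where they come from degenerate perturbation theory [12]. That argument does not reach $t\sim1/\omega_*$. By then each bond has had $\epsilon^{-2}$ random collisions, and the fluctuation of its angle is of order one. If these fluctuations were independent from bond to bond, they would dephase the spins on exactly the time scale of interest.

Momentum conservation prevents this. The angles on adjacent bonds differ only by $\ell$ times the change in momentum of the magnon between them. The error left over is of order $\epsilon^2$ per collision and couples to the heat current of the gas, which has zero mean. Appendix A turns these two observations into a bound.

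## III. NMR Rates Beyond the Reflecting Limit

### A. $T_1^{-1}$ for an Arbitrary S-Matrix

Let $\tilde\sigma=\sigma-\bar\sigma$, and define the structure factor of the chain $K$:

$$g(q,s)=\frac1\chi\sum_je^{-iqj}\langle e^{isK}\tilde\sigma_je^{-isK}\tilde\sigma_0\rangle .\tag{3.1}$$

It is real and even in $q$, and $|g|\le1$. Our main result is the following.

*There is an absolute constant $\eta>0$ such that, as $\epsilon\to0$, uniformly for $0<t\le\tau\epsilon^{-2-\eta}$,*

$$C(t)=C_{DS}(t)-\rho\chi\int_{-\infty}^\infty\frac{dq}{2\pi}\,e^{-D_sq^2t}\left[1-g\!\left(\frac q\rho,\frac{\epsilon t}\tau\right)\right]+O\!\left(\frac{\epsilon^\eta\rho}{\sqrt{D_st}}\right).\tag{3.2}$$

The error is smaller than the diffusive term by a power of $T/\Delta$. The remainder $r$ has dropped out, so the S-matrix enters only through the scattering lengths.

At later times $C$, $C_{DS}$ and the integral term are all $O(\rho^2)$, by Eq. (B1) and $|g|\le1$. These times do not contribute to (1.2) if $\Gamma\tau\ge\epsilon^{2+\eta/2}$, a resolution much finer than $\omega_*$. For such $\Gamma$,

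$$R=R_{DS}-2\rho\chi\,{\rm Re}\int_0^\infty\!dt\int\frac{dq}{2\pi}\,e^{-(z+D_sq^2)t}\left[1-g\!\left(\frac q\rho,\frac{\epsilon t}\tau\right)\right]+O\!\left(\frac{\epsilon^\eta\rho}{\sqrt{D_s\Gamma}}\right).\tag{3.3}$$

For $D=0$ and $h\tau$ at most of order one, rotational invariance gives the interbranch rate from the same formula with $\omega_N\to h$.

### B. Range of the Diffusive Law: An Exact Criterion

For $t\gg\tau$, write $C(t)=\rho\chi(4\pi D_st)^{-1/2}\Psi$, so that the DS prediction is $\Psi=1$. With $y=\omega_*t$ and $s=\epsilon t/\tau$, Eq. (3.2) reads

$$1-\Psi=\int\frac{d\kappa}{\sqrt{4\pi y}}\,e^{-\kappa^2/4y}\,[1-g(\kappa/s,s)]+o(1).\tag{3.4}$$

We need two properties of $g$. First, let $A=\sum_je^{-iqj}\tilde\sigma_j$ on a long chain, and let $\|A\|_2^2=\langle A^\dagger A\rangle$. In the limit of infinite length,

$$1-g(q,s)=\frac{\|A(s)-A\|_2^2}{2\|A\|_2^2}.$$

Hence $\sqrt{1-g}$ is subadditive in $s$. Since $a_j$ conserves $\sigma_j+\sigma_{j+1}$, we also have $\|[K,A]\|_2\le c|q|\,\|A\|_2$. Here and below, $c$ denotes a constant. Therefore

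$$0\le1-g(q,s)\le c\,q^2s^2.\tag{3.5}$$

It follows that *the DS law always holds for $\tau\ll t\ll1/\omega_*$.*

Second, by the Lieb–Robinson bound [13], $g$ at large $s$ is a trigonometric polynomial in $q$ of degree $cs$, up to exponentially small terms. Bernstein's inequality and $|g|\le1$ then give $|\partial_q^4g|\le cs^4$. So, as $s\to\infty$,

$$1-g(\kappa/s,s)=\tfrac12[W+o(1)]\kappa^2+O(\kappa^4),\qquad W=-\lim_{s\to\infty}s^{-2}\partial_q^2g(0,s).\tag{3.6}$$

By the continuity equation, $\chi W$ is the long-time average of the spin current autocorrelation of $K$, per site. Thus $W$ is its normalized Drude weight.

Subadditivity gives $1-g(q,s)\le n^2[1-g(q,s/n)]$. Applying (3.6) and letting $n\to\infty$, we find $\limsup[1-g(\kappa/s,s)]\le W\kappa^2/2$ for every $\kappa$. Inserting these bounds in (3.4) gives, at fixed $y$,

$$Wy-cy^2-o(1)\ \le\ 1-\Psi\ \le\ Wy+o(1).\tag{3.7}$$

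If $W>0$, the integrand of (3.4) is nonnegative, and it is bounded away from zero on an interval of small $\kappa$. We conclude:

*At any fixed $\omega_*t>0$, the DS law is asymptotically exact if and only if $W=0$.*

For the doublet, let $\ell_p$, $\ell_s$ and $\ell_a$ be the scattering lengths for parallel spins and for the symmetric and antisymmetric antiparallel states. Generically $\ell_s\ne\ell_a$, and we choose $\ell=|\ell_s-\ell_a|$. Up to a constant, $K$ is then the spin-1/2 XXZ chain, with $s^z=\sigma/2$:

$$K=\pm\sum_j\left(s_j^xs_{j+1}^x+s_j^ys_{j+1}^y+\delta\,s_j^zs_{j+1}^z\right),\qquad \delta=\frac{2\ell_p-\ell_s-\ell_a}{\ell_s-\ell_a}.\tag{3.8}$$

This chain is integrable whatever the microscopic couplings are. Its conserved energy current gives the Mazur bound of Zotos, Naef and Prelovšek [14], which in our normalization is

$$W\ge\frac{2\delta^2\bar\sigma^2}{1+2\delta^2(1+\bar\sigma^2)},\qquad\bar\sigma=\tanh\frac hT .\tag{3.9}$$

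At $\delta=0$ the spin current is itself conserved, and $W=1/2$. Hence *the DS law fails at $t\sim1/\omega_*\sim\tau\Delta/T$ for every doublet with $\ell_s\neq\ell_a$ and $h\ne0$.* It also fails at $h=0$ when $\delta\in(-1,1)$ is the cosine of a rational multiple of $\pi$, since $W>0$ there [15].

## IV. Close to the Crossover Frequency

Suppose that $K$ spreads spin with a velocity distribution $\nu$, meaning that $g(\kappa/s,s)\to\int\nu(du)\,e^{-i\kappa u}$ as $s\to\infty$. Then (3.4) gives

$$\Psi\to\int\nu(du)\,e^{-u^2\omega_*t}.\tag{4.1}$$

At fixed $\zeta=z/\omega_*$ with ${\rm Re}\,\zeta>0$, dominated convergence in (3.3) gives

$$\frac R{R_0}=\bar\sigma^2\ln\frac T{|z|}+\chi\ln T\tau+\frac{\sqrt{2\pi}\,\chi}\epsilon\left[{\rm Re}\,\Phi(\zeta)+o(1)\right],\qquad\Phi(\zeta)=\int\frac{\nu(du)}{\sqrt{u^2+\zeta}}.\tag{4.2}$$

The two logarithms form a large but nearly flat background. The last term carries the leading frequency dependence. The DS theory corresponds to $\Phi=\zeta^{-1/2}$, which is recovered for $|\zeta|\gg1$.

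For $\delta=0$ the limit can be taken exactly. This is a single condition on the scattering lengths, and it does not make the S-matrix integrable, since $r$ is arbitrary. The chain $K$ now describes free fermions, and at every field

$$g(q,s)=\sum_je^{-iqj}J_j(s)^2=J_0\!\left(2s\sin\frac q2\right).\tag{4.3}$$

Thus $\nu(du)=du/(\pi\sqrt{1-u^2})$, and

$$\Psi\to e^{-\omega_*t/2}I_0(\omega_*t/2),\qquad\Phi(\zeta)=\frac2{\pi\sqrt{1+\zeta}}\,{\bf K}\!\left(\frac1{\sqrt{1+\zeta}}\right).\tag{4.4}$$

Here ${\bf K}$ is the complete elliptic integral as a function of its modulus. For $|\zeta|\ll1$ the last term of (4.2) becomes

$$\sqrt{\frac2\pi}\,\frac\chi\epsilon\,\ln\frac{16\,\omega_*}{|z|}.\tag{4.5}$$

The inverse square root has given way to a second logarithm. Its coefficient exceeds that of the Sagi–Affleck logarithm by a factor of order $\sqrt{\Delta/T}$.

For $|\delta|=\cosh\varphi>1$ we take $\nu$ from generalized hydrodynamics, in the closed form given by Gopalakrishnan, Vasseur and Ware [16]. Let $\mu=h/T>0$ and $[n]=\sinh n\mu/\sinh\mu$, and define

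$$k_n(\lambda)=\frac1\pi\frac{\sinh n\varphi}{\cosh n\varphi-\cos2\lambda},\quad \varrho_n=\frac{[n+1]}{[2]}\left(\frac{k_n}{[n]}-\frac{k_{n+2}}{[n+2]}\right),\quad u_n=\frac{\sinh\varphi}2\,\partial_\lambda\ln\varrho_n .$$

Their structure factor, inserted in (4.2), gives

$$\Phi(\zeta)=\frac1\chi\sum_{n\ge1}\frac{[n][n+2]}{[n+1]^4}\Big(\partial_\mu\ln\big([n][n+2]\big)\Big)^2\int_{-\pi/2}^{\pi/2}\frac{\varrho_n\,d\lambda}{\sqrt{u_n^2+\zeta}}.\tag{4.6}$$

As $\mu\to\infty$ only $n=1$ survives, and this reduces to (4.4). At large $n$ the weights are of order $n^2e^{-2n\mu}$, and $|u_n|$ is of order $e^{-n\varphi}|\sin2\lambda|$. For $2\mu>\varphi$ the coefficients of the logarithms from the different $n$ have a finite sum. For $2\mu<\varphi$ the terms with $e^{-n\varphi}\sim|\zeta|^{1/2}$ dominate. Up to bounded factors, as $\zeta\to0$,

$${\rm Re}\,\Phi\sim\begin{cases}\ln(1/|\zeta|),&h>\varphi T/2,\\[2pt] |\zeta|^{-1/2+h/(\varphi T)}\,\ln^2|\zeta|,&0<h<\varphi T/2 .\end{cases}\tag{4.7}$$

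The field dependent exponent is the one found in [16] for the XXZ chain at infinite temperature. Equation (3.2) carries it over to a non-integrable Haldane chain at low temperature.

In (4.5) and (4.7), the limit $T\to0$ is taken before $\zeta\to0$. At still lower frequencies we expect the remainder $r$ to restore diffusion, with a constant much larger than $D_s$. We have not proved this, and we make no claim for $t>\tau\epsilon^{-2-\eta}$.

## Appendix A: Reducing the Collisions to a Spin Chain

We set $\rho=v_T=1$, drop the sign in (2.2), and write $f$ for the Maxwell density. An overbar on a function of $v$ denotes its average with $f$. Put $\Lambda=\epsilon^{-\eta}$. In this appendix the final time satisfies $\epsilon^{-1/2}\le t\le\Lambda\epsilon^{-2}$.

A quantity is *negligible* if it is $O(\epsilon^n)$ for every $n$. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le\Lambda^\alpha Y$ outside an event of negligible probability. The exponent $\alpha$ is an absolute constant which may change from line to line.

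### 1. Counting lines

For a polynomially bounded function $\psi$, and lines $x^0+vt$, define

$$N_\psi(x,t)=\sum_{\rm lines}\psi(v)\left[{\bf1}(x^0+vt\le x)-{\bf1}(x^0\le0)\right].$$

Its increments are Poisson sums whose cumulants are at most proportional to the separation of the two points. Apply Markov's inequality to a high moment and sum over pairs of integer points. Simultaneously for all points with $|x|,|t|\le\epsilon^{-10}$, this gives

$$N_\psi(x,t)-N_\psi(x',t')=\overline\psi\,(x-x')-\overline{v\psi}\,(t-t')+\tilde O\big(\sqrt{1+|x-x'|+|t-t'|}\big).\tag{A1}$$

Non-integer points are included because each unit square meets $\tilde O(1)$ lines, all with $|v|\lesssim1$.

Label the magnons so that $N_1(x_j(t),t)=j$, and define the heights

$$\theta_j(t)=-\epsilon N_v(x_j(t),t).$$

Then $\theta_{j-1}-\theta_j=\epsilon v_j$. A collision on bond $j$ raises $\theta_j$ by $\epsilon(v-v')$ and changes no other height. With $n=1+|j-l|+|t-t'|$, Eq. (A1) gives

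$$x_j(t)-x_l(t')=j-l+\tilde O(\sqrt n),\qquad\theta_j(t)-\theta_l(t')=\epsilon(t-t')+\tilde O(\epsilon\sqrt n).\tag{A2}$$

In particular, each bond has $\tilde O(1)$ collisions in any unit time interval.

### 2. Light cones

Consider evolution for a time $s$ under $K$, with bonds switched on and off arbitrarily. A local operator then lies within a distance $n$ of its original support, up to a relative error $ce^{c|s|-n}$ [13]. The truncation can be made by a partial trace, which preserves $S^z$ conservation.

Let $U$ be the time-ordered product of the S-matrices up to time $t$. Almost surely there are bonds with no collision arbitrarily far out on both sides, so $U$ factorizes into finite circuits. Let $b_n$ be the supremum of $\|[U\sigma_0U^\dagger,X]\|$ over $X$ of unit norm supported on $j\ge n$. Only a collision on the bond $(n-1,n)$ changes $b_n$, and it adds at most $2\|S-1\|b_{n-1}$.

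Divide the time into $p\lesssim1+\epsilon t$ intervals, in each of which $\sum2\|S-1\|\le1/4$ on every bond considered. Iteration gives

$$b_n\le2\binom{n+p-1}n4^{-n}\le2^{p-n}.$$

The same bound holds to the left. Choose an integer $L\approx\Lambda^\alpha\sqrt t$, with $\alpha$ large enough that $L\ge2p$ and $L\gg\epsilon t$. Note that $L\lesssim1/\epsilon$. Propagation over $L$ sites is then negligible, both under $U$ and under $e^{-i\epsilon tK}$. From now on we keep only the box $|j|\le4L$ and the bonds inside it.

### 3. Adding errors in quadrature

All our operators conserve $\sum_j\sigma_j$, and on such operators $\langle\cdots\rangle$ is a trace. The norms $\|X\|_p=\langle|X|^p\rangle^{1/p}$ therefore obey Hölder's inequality. The distance

$$d(U,U')=\min_\vartheta\|U-e^{i\vartheta}U'\|_2$$

is invariant under left and right multiplication by unitaries.

Let $B\ge1$. Suppose that $X$ is a sum of one term per bond, each of norm at most $\beta$ and supported within $cB$ of its bond. Terms with disjoint supports are uncorrelated, so

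$$\|X-\langle X\rangle\|_2\le c\beta\sqrt{LB}.\tag{A3}$$

Now let $X=\sum_kX_k$, with each $X_k$ Hermitian and supported within $cB$ of some bond. Suppose the norms assigned to each bond sum to at most $\beta$. Then

$$d\Big(\prod_ke^{-iX_k},1\Big)\le\|X-\langle X\rangle\|_2+cB\beta^2\sqrt{LB}+cLB^2\beta^3 .\tag{A4}$$

To prove this, differentiate $\prod_ke^{-i\lambda X_k}$ with respect to $\lambda$. The generator is $X'=\sum_kX_k'$, where $X_k'$ is $X_k$ conjugated by the later factors. The distance is at most $\int_0^1\|X'-\langle X'\rangle\|_2\,d\lambda$. Expanding the conjugation twice gives

$$X_k'=X_k-i\lambda\sum_{k'>k}[X_{k'},X_k]+O(B^2\beta^2\|X_k\|).$$

Apply (A3) to the commutators and the triangle inequality to the remainder. This gives (A4).

### 4. A single collision

Let $V[\theta]$ be the evolution in which bond $j$ is switched off at time $\theta_j$:

$$V[\theta]={\cal T}\exp\Big[-i\int_{s_0}^\infty ds\sum_j{\bf1}(s<\theta_j)\,a_j\Big]\,e^{-is_0K},\qquad s_0\le\min_j\theta_j .\tag{A5}$$

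It does not depend on $s_0$. This is a lattice form of the Tomonaga–Schwinger many-time evolution. We shall prove that

$$d\big(U,\;V[\theta(t)]V[\theta(0)]^{-1}\big)\lesssim\epsilon^{1/12}.\tag{A6}$$

If collision $k$ takes the heights $\theta$ to $\theta'$, put $e_k=V[\theta']^{-1}S_kV[\theta]$. The product telescopes, so the left side of (A6) equals $d(\prod_ke_k,1)$.

Let the collision be on bond $j$. Write $V_s$ for $V$ with $\theta_j$ replaced by $s\in[\theta_j,\theta_j']$, and $V_>$ for the part of $V_s$ later than $s$. Then $\partial_sV_s=-iV_>a_jV_>^\dagger V_s$. All bonds within two steps of $j$ are switched off by the time $s+\tilde O(\epsilon)$. Two iterations of the equation of motion therefore give

$$V_>a_jV_>^\dagger=a_j-(\theta_{j-1}-s)_+Q_j+(\theta_{j+1}-s)_+Q_{j+1}+\tilde O(\epsilon^2).\tag{A7}$$

Here $Q_j=i[a_{j-1},a_j]$ and $x_\pm=\max(\pm x,0)$.

Put $Q_j(s)=e^{isK}Q_je^{-isK}$. The evolutions $V_s$ and $e^{-isK}$ differ on bond $l$ for a time $|\theta_l-s|\lesssim\epsilon(1+|l-j|)$. By (A2), all these differences lie in a time interval shorter than one. Duhamel's formula and the light cone then give

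$$\|V_s^{-1}Q_jV_s-Q_j(s)\|\le c\sum_l|\theta_l-s|\,e^{-|l-j|}\lesssim\epsilon ,\tag{A8}$$

and likewise for $Q_{j+1}$.

The unitary $e(s)=V_s^{-1}e^{-i(s-\theta_j)a_j}V[\theta]$ satisfies

$$\partial_se=iV_s^{-1}\big(V_>a_jV_>^\dagger-a_j\big)V_s\,e,\qquad e(\theta_j)=1,\qquad e(\theta_j')=e_k+\tilde O(\epsilon^3).$$

Over this interval, $\theta_{j-1}-s$ runs from $\epsilon v$ to $\epsilon v'$, and $\theta_{j+1}-s$ runs from $-\epsilon v'$ to $-\epsilon v$. Integrating with (A7) and (A8), we obtain $e_k=e^{-iX_k}$, where

$$X_k=\frac{\epsilon^2}2\left[(v_+^2-v_+'^2)\,Q_j(\theta_j)+(v_-^2-v_-'^2)\,Q_{j+1}(\theta_{j+1})\right]+\tilde O(\epsilon^3).\tag{A9}$$

### 5. Summing over collisions

Set $B=\epsilon^{-1/6}$, and divide the time into $\tilde O(1/\epsilon B)$ blocks of length at most $t_b=B/\epsilon$. By the triangle inequality it suffices to add the distances $d(\prod e_k,1)$ of the separate blocks.

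Within a block, measure time from its start, and subtract the initial value of $\theta_0$ from all heights. The subtraction conjugates every $e_k$ by the same unitary, so it does not change $d$. All heights are now at most $B+1$ in magnitude. Up to negligible errors, each $X_k$ and each term in (A9) is therefore supported within $cB$ of its bond.

We apply (A4) with $\beta\lesssim\epsilon^2t_b=\epsilon B$. Its last two terms are

$$\tilde O(\epsilon^{3/2}B^{7/2})+\tilde O(\epsilon^2B^5).\tag{A10}$$

By (A3), the remainders in (A9) contribute $\tilde O(\epsilon^3t_b\sqrt{LB})=\tilde O(\epsilon^{3/2}B^{3/2})$, which is smaller than the first of these.

What is left of $X$ is

$$\epsilon^2\sum_j\int Q_j(\theta_j(t'))\,dw_j(t'),$$

where $w_j$ accumulates the coefficients of $Q_j$ in (A9). Collisions on bond $j$ contribute to $w_j$ the decrease of $N_{v_+^2/2}$ along $x_j$. Collisions on bond $j-1$ contribute the decrease of $N_{v_-^2/2}$ along $x_{j-1}$. Since $N_1$ is constant along $x_j$, it follows that $w_j$ equals, up to $\tilde O(1)$, the decrease of $N_\psi$ along $x_j$, with

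$$\psi=\tfrac12(v^2-1),\qquad\overline\psi=\overline{v\psi}=0 .$$

We next straighten the trajectories. Let $x_*$ be the integer part of $x_0$ at the start of the block. Let $\hat w_j$ be the decrease of $N_\psi$ at the fixed position $x_*+j$. By (A2), $x_j$ stays within $\tilde O(t_b^{1/2})$ of that position, and $\theta_j$ passes the value $s$ at the time $s/\epsilon+\tilde O(t_b^{1/2})$. By (A1), the value of $w_j$ at that moment is $\hat w_j(s/\epsilon)+\tilde O(t_b^{1/4})$.

Integrate by parts in $s$, using $\|\partial_sQ_j(s)\|\le c$ and $|w_j|\lesssim t_b^{1/2}$. The end points in $s$ are displaced by $\tilde O(\epsilon t_b^{1/2})$, which costs only $\tilde O(B)$. Hence

$$\int Q_j(\theta_j(t'))\,dw_j(t')=\int Q_j(\epsilon t')\,d\hat w_j(t')+\tilde O(Bt_b^{1/4}).$$

By (A3), the resulting error in $\|X-\langle X\rangle\|_2$ is

$$\tilde O\big(\epsilon^2Bt_b^{1/4}\sqrt{LB}\big)=\tilde O(\epsilon^{5/4}B^{7/4}).\tag{A11}$$

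For fixed $x_*$, the remaining operator is a Poisson sum over lines, $\epsilon^2\sum Y$, with

$$Y=\psi(v)\,{\rm sgn}(v)\sum_jQ_j(\epsilon t_j).$$

The sum runs over the $n$ positions $x_*+j$ that the line crosses during the block, and $t_j$ are the crossing times. Each position is crossed at the rate $|v|f(v)\,dv$. The Poisson sum thus has zero mean, because $\overline{v\psi}=0$.

The trace property gives $\langle Q_j(s)\rangle=0$. The light cone then gives

$$|\langle Q_j(s)Q_l(s')\rangle|\le ce^{c_0|s-s'|-|j-l|}$$

for some constant $c_0$. Along the line, $|s-s'|=\epsilon|j-l|/|v|$. For $|v|\ge2c_0\epsilon$ it follows that $\|Y\|_2^2\le c\psi^2n$. Slower lines have $n\le cB$, and so $\|Y\|_2^2\le c\psi^2Bn$. They account for a fraction $O(\epsilon^2)$ of the crossings. Consequently

$$\int dx^0f(v)\,dv\,\|Y\|_2^2\le cLt_b,\qquad\|Y\|_2^2\le c\psi^2(L+B^2).$$

Rosenthal's inequality in Hilbert space [17] states that a centered Poisson sum obeys

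$$\mathbb E\Big\|\sum Y\Big\|_2^p\le c_p\Big[\Big(\int\|Y\|_2^2\Big)^{p/2}+\int\|Y\|_2^p\Big],\qquad p\ge2 .$$

The right side is $O((Lt_b)^{p/2})$ for every $p$. Therefore

$$\epsilon^2\Big\|\sum Y\Big\|_2\lesssim\epsilon^2\sqrt{Lt_b}\lesssim\epsilon B^{1/2}.\tag{A12}$$

The exceptional probability is negligible, so (A12) holds simultaneously for all blocks and all integers $|x_*|\le\epsilon^{-5}$. This includes the actual, random value of $x_*$.

Multiplying (A10)–(A12) by the number of blocks gives

$$\epsilon^{1/2}B^{5/2}+\epsilon B^4+\epsilon^{1/4}B^{3/4}+B^{-1/2}\le4\epsilon^{1/12}.$$

This proves (A6).

## Appendix B: The Local Correlation Function

Let $G_{jl}=\langle U^\dagger\tilde\sigma_jU\tilde\sigma_l\rangle$, so that $|G_{jl}|\le\chi$. The spin state is invariant under $U$, so there are no cross terms between $\bar\sigma$ and $\tilde\sigma$:

$$C(t)=\bar\sigma^2\frac{f(0)}t+C_s(0,t),\qquad C_s(x,t)=\mathbb E^0\sum_j\delta(x-x_j(t))\,G_{j0}.$$

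In $\mathbb E^0$, one line through the origin is added to the gas, and the magnon starting there is labelled $0$. The line through $(x,t)$ is either this line or another one. Hence

$$C_s(x,t)=\frac{f(x/t)}t\,\mathbb E^{(1)}G_{j0}+\mathbb E^{(2)}G_{j0},\tag{B1}$$

where $j$ is the label at $(x,t)$. In $\mathbb E^{(1)}$, one line is added through both points. In $\mathbb E^{(2)}$, a line with Maxwell velocity is added through each point. Adding these lines does not affect (A1) or (A2).

At $x=0$, let $N=N_1(0,t)$ count the original lines. It is the difference of two independent Poisson variables of mean $D_st$. Then $j=N$ in the first term of (B1). In the second, $j=N+{\bf1}(v<0)-{\bf1}(v'>0)$, where $v$ and $v'$ belong to the lines through $(0,0)$ and $(0,t)$. Setting $G_{j0}=\chi\delta_{j0}$ gives (2.3).

### 1. Short times

Telescoping the product $U$ gives

$$|G_{j0}-\chi\delta_{j0}|\le c\sum_k\|S_k-1\|\lesssim\epsilon(1+t),$$

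where the sum is over the collisions of magnon $0$. Under $\mathbb E^{(1)}$, this sum is empty except with probability $O(t)$, which compensates the factor $1/t$ in (B1). For $t\le\epsilon^{-1/2}$ we thus have $|C-C_{DS}|\lesssim\epsilon^{1/4}t^{-1/2}$. By (3.5), the integral in (3.2) is smaller still. It remains to treat $t\ge\epsilon^{-1/2}$.

### 2. Large wave vectors

Keep only the labels $|j|\le L$ in $C_s$, the S-matrices in the box, and the lines with $|x^0|\le\Lambda^\alpha t$. By (B1) and Appendix A, this changes $C_s(0,t)$ negligibly. The truncated $C_s$ is continuous in $x$, by dominated convergence in (B1). Its Fourier transform is

$$F(q,t)=\mathbb E^0\sum_{|j|\le L}e^{-iqx_j(t)}G_{j0}.$$

There are now $M\lesssim t$ lines. Let $\cal D$ be the derivative with respect to a common shift of their velocities. The shift preserves the sequence of collisions, and ${\cal D}x_j(t)=t$. Integrating by parts $n$ times over the velocities gives

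$$|qt|^n\,|F|\le\sum_{|j|\le L}\mathbb E\int d^Mv\;\Big|{\cal D}^n\Big(G_{j0}\prod f\Big)\Big|,$$

where $\mathbb E$ averages over the positions.

The $L^1$ norm of ${\cal D}^p\prod f$ is at most $c_pM^{p/2}$. The shift affects $G_{j0}$ only through $r$, so

$$|{\cal D}^pG_{j0}|\le c_p\Big[1+\epsilon^3\sum_k(1+|v|+|v'|)^3\Big]^p,$$

where the sum is over the collisions in the box. There are $\tilde O(Lt)=\tilde O(\epsilon^{-3})$ of them, so the bracket is $\tilde O(1)$. It is always bounded by a polynomial in $M$ and the velocities, so the exceptional event contributes negligibly. Thus

$$|F(q,t)|\le c_nL\left(\frac{\Lambda^\alpha}{|q|\sqrt t}\right)^n\quad\text{for every }n.$$

Fourier inversion is therefore justified, and only $|q|\lesssim t^{-1/2}$ contributes.

### 3. Small wave vectors

For these $q$ we restore the distant lines, at negligible cost. By translation invariance we may average the initial point over $[0,L]$. Using the light cone to extend the sum over $j$, we obtain, up to negligible terms,

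$$F=\frac1L\,\mathbb E\sum_{|j|\le4L}\ \sum_{l=1}^{N_1(L,0)}e^{-iq[x_j(t)-x_l(0)]}\,\langle U^\dagger\tilde\sigma_jU\tilde\sigma_l\rangle .$$

Replace $x_j(t)$ by $x_0(t)+j$, $x_l(0)$ by $l$, and $N_1(L,0)$ by $L$. By (A1), (A2) and the Cauchy–Schwarz inequality, the error is $\tilde O(|q|L^{1/2}+L^{-1/4})=\tilde O(\epsilon^{1/16})$. Hence

$$F=\frac1L\,\mathbb E\left[e^{-iqx_0(t)}\langle U^\dagger AUA'\rangle\right]+\tilde O(\epsilon^{1/16}),\qquad A=\sum_{|j|\le4L}e^{-iqj}\tilde\sigma_j,\quad A'=\sum_{l=1}^Le^{iql}\tilde\sigma_l .$$

We replace $U$ by $e^{-i\epsilon tK}$ in three steps.

1. The operators $A$ and $A'$ are sums of independent, bounded, centered variables, so $\|A\|_4,\|A'\|_4\le c\sqrt L$. By Hölder's inequality and (A6), replacing $U$ by $V[\theta(t)]V[\theta(0)]^{-1}$ changes $F$ by $\tilde O(\epsilon^{1/12})$.

2. Take $s_0=\min_j\theta_j$ in (A5). The time-ordered factor then acts for a time $\tilde O(\epsilon\sqrt L)=\tilde O(\epsilon^{1/2})$. By (A3), the commutator of its generator with $A$ or $A'$ has 2-norm at most $c\sqrt L$. Dropping both time-ordered factors changes $F$ by $\tilde O(\epsilon^{1/2})$.

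3. What remains is $e^{-isK}$ with $s=\epsilon t+\tilde O(\epsilon\sqrt t)$, by (A2). Since $\|[K,A]\|_2\le c|q|\sqrt L$, setting $s=\epsilon t$ changes $F$ by $\tilde O(\epsilon)$.

The spin factor is now deterministic. By the light cone it equals $L\chi\,g(q,\epsilon t)$, up to negligible terms.

Finally, (A1) gives $x_0(t)=-N+\tilde O(t^{1/4})$, and

$$\mathbb E\,e^{iqN}=e^{-2D_st(1-\cos q)}=e^{-D_sq^2t}+\tilde O(1/t).$$

Therefore

$$F(q,t)=\chi\,e^{-D_sq^2t}\,g(q,\epsilon t)+\tilde O(\epsilon^{1/16}).\tag{B2}$$

Integrate over $|q|\lesssim t^{-1/2}$, and subtract the same formula for $a=r=0$, where $g=1$. This gives (3.2) with an error $\Lambda^\alpha\epsilon^{1/16}t^{-1/2}$. Choosing $\eta\le1/[16(\alpha+1)]$ completes the proof.

## Appendix C: Scattering Lengths and Experimental Scales

This appendix contains estimates only. The $\sigma$-model S-matrix [18], acting on spatially ordered spins with total spin $0$, $1$ and $2$, has the eigenvalues

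$$S_0=\frac{\theta+2\pi i}{\theta-2\pi i},\qquad S_2=\frac{\theta-\pi i}{\theta+\pi i},\qquad S_1=-S_0S_2 .$$

Here $\theta\approx(k-k')\xi$ is the rapidity difference, and $\xi=(m\Delta)^{-1/2}$. Comparison with (2.2) gives

$$(\ell_0,\ell_1,\ell_2)=(1,-1,-2)\,\xi/\pi .$$

The lattice $S=1$ chain has somewhat different scattering lengths [19].

Suppose a weak easy-plane anisotropy raises the $S^z=0$ branch by an amount large compared with $T$ and small compared with $\Delta$. To leading order we may then project onto the doublet. This gives $\ell_p=\ell_2$, $\ell_a=\ell_1$ and $\ell_s=(\ell_2+2\ell_0)/3=0$, so that

$$\delta=-3,\qquad\epsilon=\frac1\pi\sqrt{\frac T\Delta},\qquad\omega_*=\frac{T^2\cosh(h/T)}{2\pi^2\Delta}\,e^{-\Delta/T}.$$

The boundary between the two cases of (4.7) lies at $h=T\ln(1+\sqrt2)\approx0.88\,T$.

At $h=T=\Delta/4$ we find $\omega_*\approx4\times10^{-4}h$, which is comparable to nuclear Larmor frequencies. Observing the crossover would require interchain motion and violations of axial symmetry to be slow on this scale. The in-plane anisotropy of NENP, the material analyzed in [2], is too large for our results to apply to it directly.
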